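\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
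\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Localization for summable single-site potentials]{Anderson localization at strong disorder for alloy-type models with an arbitrary summable single-site potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the discrete alloy-type model with bounded, H\"older continuous coupling constants and a single-site potential which may change sign and have infinite range. We prove exponential and dynamical localization at strong disorder for every summable, non-zero single-site potential. Earlier results without a condition on the sign or the mean required exponential decay. If the Fourier transform of the single-site potential is not too small near the origin, e.\,g.\ if some moment does not vanish, we also prove exponential decay of the fractional moments of the Green function, for the same range of exponents as in the Anderson model. The proofs rest on a joint estimate for resonances on many scales, which uses neither monotonicity nor independence at a distance.
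\end{abstract}

\subjclass{82B44, 60H25, 47B80}
\keywords{Fractional moments, localization, discrete alloy-type model, sign-indefinite single-site potential, long-range correlations}
\maketitle

\section{Introduction}

A quantum particle in a sufficiently disordered medium does not propagate. For a random lattice Hamiltonian this has a spectral and a dynamical meaning: the spectrum is pure point with exponentially decaying eigenfunctions, and wave packets stay near their initial position for all times. In arbitrary dimension there are two established routes to such statements. One is the multiscale analysis (MSA) of Fr\"ohlich and Spencer \cite{FS}, see also \cite{DK,GK}. The other is the fractional moment method (FMM) of Aizenman and Molchanov \cite{AM}.

Both were designed for independent potential values. In an alloy-type model, each independent coupling constant multiplies a translate of a single-site potential $u$. If $u$ changes sign, the eigenvalues are not monotone in the coupling constants. If $u$ has infinite support, distant regions are not independent. The abstract criteria for correlated potentials ask for regular conditional distributions, and they fail already for simple alloy-type potentials \cite{TV}.

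Elgart, Tautenhahn and Veseli\'c \cite{ETV} proved exponential decay of fractional moments at strong disorder for finitely supported $u$ which are positive on the boundary of their support. Elgart, Shamis and Sodin \cite{ESS} removed the sign condition and allowed H\"older continuous distributions. They use that the Green function is a rational function of bounded degree in each coupling constant, and so they still need finite support. For exponentially decaying $u$, localization was obtained via MSA by Kr\"uger \cite{Kr} for bounded densities, and by Leonhardt, Peyerimhoff, Tautenhahn and Veseli\'c \cite{LPTV} for densities of bounded variation. Sufficiently fast polynomial decay can be handled if $\sum_x u(x)\neq0$ and the density has bounded variation, by combining the Wegner estimate of \cite{V} with the MSA of \cite{KSS}. See also \cite{Ch} for non-negative $u$ of infinite range. Whether exponential decay can be relaxed is asked in \cite{Kr}, and the obstacles are discussed in \cite{LPTV}.

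In this paper we prove localization at strong disorder for every summable $u\neq0$. Under a weak additional condition, which holds in all the cases of sign-changing $u$ just mentioned, we prove exponential decay of the fractional moments as well.

The argument has a probabilistic and a deterministic part. First we bound the probability that many sets are resonant at once, where sets belonging to different precisions may overlap. Monotonicity is replaced by a lower bound on a Gram determinant of eigenvalue gradients, and different precisions are paid for by different digits of the coupling constants. Then we show that a Green function which fails to decay produces many resonant sets, located along a tree and described with little entropy.

Some ideas have precedents. Jacobians of eigenvalues appear in the decorrelation estimates of Klopp \cite{Kl}, and lower bounds on gradients replace monotonicity in the work of Erd\H{o}s and Hasler \cite{EH}. The role of the Fourier transform of $u$ near the origin is visible in \cite{V,LPTV}. Imbrie \cite{I} sums over connected families of resonances on all scales for independent potentials. Our growing sublevel sets resemble the ball construction of Jerrard and Sandier \cite{J,S}.

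\section{Model and results}\label{sec:model}

Let $d\ge1$. We write $|x|=\max_i|x_i|$ and $|x|_1=\sum_i|x_i|$, and $\Lambda_L(x)=\{v\in\ZZ^d:|v-x|\le L\}$. Distances and diameters in $\ZZ^d$ refer to $|\cdot|$ unless stated otherwise. Paths, boundaries and connectedness refer to the nearest-neighbour graph. On $\ell^2(\ZZ^d)$ we consider
\[
H=H_\omega=-\Delta+\lambda V_\omega,\qquad
(\Delta\psi)(x)=\sum_{|v-x|_1=1}\psi(v),\qquad
V_\omega(x)=\sum_{k\in\ZZ^d}\omega_k u(x-k).
\]
Here $\lambda>0$, $u$ is real-valued, and the $\omega_k$ are independent with common distribution $\mu$. For $\Gamma\subset\ZZ^d$ let $H_\Gamma$ be the restriction of $H$ to $\ell^2(\Gamma)$, and let $G_\Gamma(z;x,y)=\langle\delta_x,(H_\Gamma-z)^{-1}\delta_y\rangle$. We put $\hat f(\theta)=\sum_xf(x)\e^{-\ii x\cdot\theta}$. Integrals over $\theta\in\RR^d/2\pi\ZZ^d$ are taken with respect to normalized Lebesgue measure.

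\begin{assumption}\label{ass:A}\leavevmode
\begin{enumerate}
\item[(A1)] The measure $\mu$ has compact support, and there are $\alpha\in(0,1]$ and $C_\mu\ge1$ with $\mu(I)\le C_\mu|I|^\alpha$ for all intervals $I$.
\item[(A2)] $u\in\ell^1(\ZZ^d)$ and $u\ne0$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:B}
There are $q\in(d,\infty)$ and a neighbourhood $U$ of $\theta=0$ such that $\log|\hat u|\in L^q(U)$.
\end{assumption}

\begin{remark}
Assumption~\ref{ass:A} is in force throughout. Summability is exactly what makes $V_\omega$ almost surely bounded. Assumption~\ref{ass:B} holds whenever some moment of $u$ converges absolutely and is non-zero, see the Appendix. This includes all summable $u$ with $\sum_xu(x)\ne0$, and all exponentially decaying $u$.
\end{remark}

\begin{definition}
$H$ exhibits \emph{exponential localization} if $\ell^2(\ZZ^d)$ has an orthonormal basis of eigenfunctions of $H$ and every eigenfunction decays exponentially.
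\end{definition}

\begin{theorem}\label{thm:fm}
Let Assumptions~\ref{ass:A} and~\ref{ass:B} hold. There is $\lambda_0$ with the following property. For every $s\in(0,\alpha)$ there are $C_s,c_s>0$ such that
\[
\EE\bigl\{|G_\Gamma(z;x,y)|^s\bigr\}\le C_s\,\lambda^{-c_s|x-y|}
\]
for all $\lambda\ge\lambda_0$, $\Gamma\subset\ZZ^d$, $z\in\CC\setminus\RR$ and $x,y\in\Gamma$.
\end{theorem}

\begin{theorem}\label{thm:dyn}
Let Assumptions~\ref{ass:A} and~\ref{ass:B} hold. There is $c>0$ such that for all sufficiently large $\lambda$, with a constant $C_\lambda$ and for all $x,y$,
\[
\EE\Bigl\{\sup_{t\in\RR}|\langle\delta_x,\e^{-\ii tH}\delta_y\rangle|\Bigr\}\le C_\lambda\,\lambda^{-c|x-y|}.
\]
Moreover, the integrated density of states is H\"older continuous of every order $s<\alpha$.
\end{theorem}

The next theorem does not use Assumption~\ref{ass:B}.

\begin{theorem}\label{thm:all}
Let Assumption~\ref{ass:A} hold and let $\lambda$ be sufficiently large. Then $H$ almost surely exhibits exponential localization. For every $N$ there is $C_N$ such that for all $x,y$
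\[
\EE\Bigl\{\sup_{t\in\RR}|\langle\delta_x,\e^{-\ii tH}\delta_y\rangle|\Bigr\}\le C_N(1+|x-y|)^{-N}.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Theorems~\ref{thm:fm} and~\ref{thm:all} contain the strong disorder results of \cite{ETV}. If $u$ is supported on $n$ points, the exponent of the Green function is less than $1/(6n)$ in \cite{ETV} and less than $\alpha/n$ in \cite{ESS}. Our range $s<\alpha$ cannot be enlarged, as one sees from $u=\delta_0$, $\Gamma=\{0\}$, $z\to0$ and $\mu([0,t])=t^\alpha$.
\item We do not prove exponential decay of fractional moments when Assumption~\ref{ass:B} fails, and we do not extend the finite volume criterion of \cite{ETV}. Unbounded coupling constants, which \cite{ESS} allows, and the non-linear potentials of \cite{Kr} are not treated.
\end{enumerate}
\end{remark}

We fix some conventions. Rescaling $\lambda$, we assume $\|u\|_1=1$. We choose $R\in\NN$ such that $\mu$ is supported in $(-R,R)$. All spectra then lie in $\Sigma=[-2d-\lambda R,2d+\lambda R]$. Constants $C,c>0$ depend only on $d$, $u$ and $\mu$, and may change from line to line. We set
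\[
J=\lceil8/\alpha\rceil+1,\qquad \gamma=1/\lfloor\lambda^{1/(J+1)}\rfloor .
\]
Thus $1/\gamma$ is an integer, and for large $\lambda$
\begin{equation}\label{eq:gamma}
\gamma\le\lambda^{-1/(J+2)}\le\frac1{8d},\qquad \lambda\ge8d\,\gamma^{-J}.
\end{equation}

Section~\ref{sec:res} contains the estimates on resonances. Theorem~\ref{thm:fm} is proven in Section~\ref{sec:fm}, and Theorems~\ref{thm:dyn} and~\ref{thm:all} in Section~\ref{sec:loc}.

\section{Joint probability of resonances}\label{sec:res}

Let $D\subset\ZZ^d$ be finite and non-empty. We call $D$ \emph{$(E,h)$-resonant} if
\[
\dist(E,\sigma(H_D))\le\lambda|D|h .
\]
For finitely supported $p$ put $(Tp)(k)=\sum_xp(x)u(x-k)$. Then
\begin{equation}\label{eq:T}
\langle Tp,Tp'\rangle=\int|\hat u|^2\,\overline{\hat p}\,\hat p'\,\dd\theta .
\end{equation}
The \emph{cost} $\kappa(\cD)\in[0,\infty]$ of a family $\cD=(D_1,\dots,D_n)$ of such sets is the smallest non-negative number with
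\[
\det\bigl(\langle Tp_i,Tp_j\rangle\bigr)_{i,j=1}^n\ge\e^{-\kappa(\cD)}
\]
for all probability vectors $p_j$ supported in $D_j$. The empty family has cost zero. Bounds on the cost are postponed to the end of the section. Our main tool is the following proposition, in which no relation between different families is assumed.

\begin{proposition}\label{prop:nested}
Let $E\in\RR$ and $h_{-1}=1$, and let $h_0,\dots,h_N>0$ satisfy $h_{l-1}/h_l\in\NN$. Let $\cD_0,\dots,\cD_N$ be finite families of finite non-empty sets. The probability that for all $l$ every $D\in\cD_l$ is $(E,h_l)$-resonant is at most
\[
\prod_{l=0}^N\Bigl(\e^{\kappa(\cD_l)}\prod_{D\in\cD_l}8RC_\mu|D|^3\,\frac{h_l^\alpha}{h_{l-1}}\Bigr).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an integral bound.} Fix $l$ and write $\cD_l=(D_1,\dots,D_n)$ and $h=h_l$. In this step $\omega$ is any bounded sequence. Let $\Omega'$ be the set of $\omega$ for which every $H_{D_j}$ has simple spectrum. On $\Omega'$ the ordered eigenvalues $e_{j,i}$ of $\lambda^{-1}H_{D_j}$ are smooth in any finite set of coordinates. If $\varphi_{j,i}$ are the normalized eigenvectors, then
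\[
\partial e_{j,i}/\partial\omega_k=(T|\varphi_{j,i}|^2)(k).
\]
Let $I_j$ be the closed interval of length $4|D_j|h$ centred at $E/\lambda$. For $\bk=(k_1,\dots,k_n)\in(\ZZ^d)^n$ define
\[
\Phi_{\bk}(\omega)=\one_{\Omega'}(\omega)\sum_{i_1,\dots,i_n}\ \prod_{j}\one_{I_j}(e_{j,i_j})\,
\Bigl|\det\Bigl(\frac{\partial e_{j,i_j}}{\partial\omega_{k_m}}\Bigr)_{j,m}\Bigr| .
\]
This vanishes unless the $k_m$ are distinct. If they are, then for all values of the other coordinates
\begin{equation}\label{eq:area}
\int_{\RR^n}\Phi_{\bk}\,\dd\omega_{k_1}\cdots\dd\omega_{k_n}\le\prod_j4|D_j|^2h .
\end{equation}
Indeed, by the area formula the left side is the integral over $\xi\in I_1\times\dots\times I_n$ of a counting function. It counts the tuples $(t,i_1,\dots,i_n)$, $t=(\omega_{k_m})_m$, for which the spectra are simple, $e_{j,i_j}(t)=\xi_j$ for all $j$, and the Jacobian is non-zero. By simplicity, $t$ determines the indices. Also $t$ is a common zero of the polynomials $\det(\lambda^{-1}H_{D_j}-\xi_j)$, whose gradients at $t$ are non-zero multiples of those of the $e_{j,i_j}$. So $t$ is an isolated common zero in $\CC^n$. By B\'ezout's theorem \cite[Section 12.3]{F}, the number of isolated common zeros of $n$ polynomials in $n$ variables is at most the product of the degrees. Here this is at most $\prod_j|D_j|$, which proves \eqref{eq:area}.

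\emph{Step 2: rounding.} Suppose that $\omega\in\Omega'$ and that $e_{j,i_j}\in I_j$ for all $j$. Put $X_{jk}=\partial e_{j,i_j}/\partial\omega_k$. Multilinearity of the determinant gives
\begin{equation}\label{eq:CB}
\e^{-\kappa(\cD_l)}\le\det(XX^{\mathsf T})=\sum_{\bk}\Bigl(\prod_mX_{mk_m}\Bigr)\det(X_{jk_m})_{j,m}\le\sum_{\bk}Q_l(\bk)\Phi_{\bk}(\omega),
\end{equation}
where
\[
Q_l(\bk)=\prod_j\sum_{x\in D_j}|u(x-k_j)|,\qquad\sum_{\bk}Q_l(\bk)=\prod_j|D_j| .
\]

Let $[\omega]_l$ arise from $\omega$ by rounding each coordinate down to $h_l\ZZ$. Let $\zeta$ have independent coordinates, uniform on $[0,h_l)$. Then $[\omega]_l+\zeta\in\Omega'$ for almost all $\zeta$. To see this, note that $\hat u\ne0$ on an open set, so by \eqref{eq:T} the sequences $u(x-\cdot)$, $x\in D_j$, are linearly independent. Hence the potential on $D_j$ has an absolutely continuous distribution. The discriminant of the characteristic polynomial of $H_{D_j}$ is a non-zero polynomial in this potential, and so it vanishes with probability zero.

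Replacing $\omega$ by $[\omega]_l+\zeta$ changes the potential $V_\omega$ by at most $h$. If all $D_j$ are $(E,h)$-resonant at $\omega$, then \eqref{eq:CB} therefore applies at $[\omega]_l+\zeta$ for almost all $\zeta$. Consequently the indicator function of this event is bounded by
\begin{equation}\label{eq:Z}
\e^{\kappa(\cD_l)}\sum_{\bk}Q_l(\bk)Z_{l,\bk}(\omega),\qquad Z_{l,\bk}(\omega)=\EE_\zeta\bigl\{\Phi_{\bk}([\omega]_l+\zeta)\bigr\}.
\end{equation}
Note that $Z_{l,\bk}$ depends only on $[\omega]_l$.

\emph{Step 3: integration, one precision at a time.} We multiply the bounds \eqref{eq:Z} over all $l$ with $\cD_l\neq\emptyset$ and expand. Fix tuples $\bk_l$, each with distinct entries, and let $n_l$ be the length of $\bk_l$.

For $1/h\in\NN$, split $[-R,R)$ into half-open cells $I$ of length $h$. Let $\mu_I$ be $\mu$ conditioned on $I$, or any probability measure on $I$ if $\mu(I)=0$. The probability measure $\mu^h=\frac h{2R}\sum_I\mu_I$ gives equal weight to all cells. By (A1),
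\begin{equation}\label{eq:dom}
\mu\le2RC_\mu h^{\alpha-1}\mu^h .
\end{equation}
For each $k$ which occurs in some $\bk_l$, take the largest such $l$ and replace the distribution of $\omega_k$ by $\mu^{h_l}$. Denote the new expectation by $\tilde\EE$. The factor in \eqref{eq:dom} is at least one, so
\[
\EE\Bigl\{\prod_lZ_{l,\bk_l}\Bigr\}\le\prod_l(2RC_\mu h_l^{\alpha-1})^{n_l}\ \tilde\EE\Bigl\{\prod_lZ_{l,\bk_l}\Bigr\}.
\]
Under the new measure, condition on $[\omega]_{l-1}$ and on all $\omega_k$ with $k$ not in $\bk_l$. Then the coordinates of $[\omega]_l+\zeta$ indexed by $\bk_l$ are uniformly distributed on a cube of side $h_{l-1}$, independently of the others. By \eqref{eq:area},
\[
\tilde\EE\bigl\{Z_{l,\bk_l}\bigm|[\omega]_{l-1}\bigr\}\le\prod_{D\in\cD_l}4|D|^2h_l/h_{l-1}.
\]
The factors with index less than $l$ are functions of $[\omega]_{l-1}$. So we can apply this bound successively, starting with the largest $l$. Summation over the $\bk_l$ with the weights $Q_l$ completes the proof.
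\end{proof}

We also need a version in which the energy is not fixed.

\begin{lemma}\label{lem:two}
For finite non-empty $D_1,D_2$ and all $h>0$,
\[
\PP\bigl\{\dist(\sigma(H_{D_1}),\sigma(H_{D_2}))\le\lambda h\bigr\}\le C\e^{\kappa(D_1,D_2)}|D_1|^2|D_2|^2h^\alpha .
\]
\end{lemma}

\begin{proof}
We may assume $1/h\in\NN$. Write $\kappa=\kappa(D_1,D_2)$. In the notation of the preceding proof let
\[
\Phi_k=\one_{\Omega'}\sum_{i,i'}\one_{[-3h,3h]}(e_{1,i}-e_{2,i'})\,\bigl|\partial(e_{1,i}-e_{2,i'})/\partial\omega_k\bigr| .
\]
If $e_{1,i}-e_{2,i'}=\xi$ with non-zero derivative in $\omega_k$, then the pair $(\omega_k,e)$ with $e=e_{2,i'}$ is an isolated common zero of $\det(\lambda^{-1}H_{D_1}-e-\xi)$ and $\det(\lambda^{-1}H_{D_2}-e)$. As in Step 1 we get $\int\Phi_k\,\dd\omega_k\le6h|D_1||D_2|$.

The gradient of $e_{1,i}-e_{2,i'}$ is $g=Tp_1-Tp_2$, with probability vectors $p_j$ on $D_j$. The Gram matrix of $Tp_1,Tp_2$ has trace at most $2$. Its eigenvalues are thus at least $\e^{-\kappa}/2$, and
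\[
\e^{-\kappa}\le\|g\|_2^2\le\sum_kQ(k)|g(k)|,\qquad Q(k)=\sum_{x\in D_1\cup D_2}|u(x-k)| .
\]
Round $\omega$ to $h\ZZ$ as in Step 2. The indicator function of our event is at most $\e^\kappa\sum_kQ(k)\EE_\zeta\{\Phi_k([\omega]+\zeta)\}$. By \eqref{eq:dom} and the integral bound, the last factor has expectation at most $Ch^\alpha|D_1||D_2|$. Since $\sum_kQ(k)\le2|D_1||D_2|$, the lemma follows.
\end{proof}

It remains to estimate the cost. The first bound is in the spirit of Szeg\H{o}'s inequality for Toeplitz determinants.

\begin{lemma}\label{lem:costB}
Let Assumption~\ref{ass:B} hold. There is $M\in\NN$ such that $\kappa(\cD)\le C\sum_{D\in\cD}|D|^{1/q}$ whenever the members of $\cD$ have mutual distances at least $M$.
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ with $[-\eta,\eta]^d\subset U$, and let $\chi(\theta)=\prod_i(1-|\theta_i|/\eta)_+$. The coefficients $\phi(x)=\int\chi\,\e^{\ii x\cdot\theta}\dd\theta$ are non-negative and summable, and $\phi(0)>0$. Choose $M$ with $\sum_{|x|\ge M}\phi(x)\le\phi(0)/2$.

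Given probability vectors $p_j$ on $D_j$, $j=1,\dots,n$, set $f_j=p_j/\|p_j\|_2$. For $\xi\in\CC^n$ the function $f=\sum_j\xi_jf_j$ has norm $\|\xi\|_2$, and
\begin{equation}\label{eq:riesz}
\int\chi|\hat f|^2\,\dd\theta=\sum_{x,x'}\overline{f(x)}f(x')\phi(x-x')\ge\tfrac12\phi(0)\|\xi\|_2^2 .
\end{equation}
Here the pairs $x,x'$ within $D_j$ contribute at least $\phi(0)|\xi_j|^2$, because $f_j\ge0$ and $\phi\ge0$. The other pairs contribute at most $\frac12\phi(0)\|f\|_2^2$ in modulus, by Young's inequality.

Let $F_1,\dots,F_n$ be an orthonormal basis of the span of the $\hat f_j$ in $L^2(\chi\,\dd\theta)$ which diagonalizes the form $F\mapsto\int\chi|\hat u|^2|F|^2\dd\theta$. The sum $\sum_j|F_j(\theta)|^2$ is the maximum of $|F(\theta)|^2$ over unit vectors $F$ of the span. By \eqref{eq:riesz} it is at most $C\sum_j|\hat f_j(\theta)|^2$.

Put $g=-\log|\hat u|^2\ge0$. Using \eqref{eq:T}, $\chi\le1$, \eqref{eq:riesz} and Jensen's inequality we find
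\begin{align*}
\det(\langle Tf_i,Tf_j\rangle)&\ge\Bigl(\frac{\phi(0)}2\Bigr)^n\prod_j\int\chi|\hat u|^2|F_j|^2\dd\theta\\
&\ge\Bigl(\frac{\phi(0)}2\Bigr)^n\exp\Bigl(-C\sum_j\int_Ug|\hat f_j|^2\dd\theta\Bigr).
\end{align*}
The function $|\hat f_j|^2$ has integral one and is bounded by $|D_j|$. By H\"older's inequality the last integral is at most $\|g\|_{L^q(U)}|D_j|^{1/q}$. Passing from $f_j$ to $p_j$ multiplies the determinant by $\prod_j\|p_j\|_2^2\ge\prod_j|D_j|^{-1}$. This gives the claim.
\end{proof}

For general $u$ we use an inequality of Ingham's type \cite{In}.

\begin{lemma}\label{lem:costA}
There is $M\in\NN$ such that the following holds for all $\varrho\in\NN$. If $D_1,\dots,D_n$ have diameters at most $\varrho$ and mutual distances at least $M\varrho$, then $\kappa(D_1,\dots,D_n)\le C\varrho n$.
\end{lemma}

\begin{proof}
Since $\hat u$ is continuous, there are $\theta^0$ and $\eta\in(0,1)$ with $|\hat u|\ge c$ on $\theta^0+[-3\eta,3\eta]^d$. Put $N=(d+1)\varrho$. Convolve $\one_{[-2\eta,2\eta]}$ with $N$ copies of the uniform distribution on $[-\eta/N,\eta/N]$, and call the result $\chi_1$. Let $\chi(\theta)=\prod_i\chi_1(\theta_i-\theta_i^0)$. Then $0\le\chi\le C|\hat u|^2$, and $\chi=1$ on $\theta^0+[-\eta,\eta]^d$. The Fourier coefficients $\phi$ of $\chi$ satisfy $|\phi(x)|\le(N/(\eta|x|))^N$. Using $N\ge d+1$ and $N-d\ge\varrho$ we get
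\begin{equation}\label{eq:tail}
\sum_{|x|\ge M\varrho}|\phi(x)|\le C\Bigl(\frac{d+1}{\eta M}\Bigr)^N(M\varrho)^d\le(C_1/M)^\varrho ,
\end{equation}
with $C_1$ independent of $M$ and $\varrho$.

Let $p$ be a probability vector whose support has diameter at most $\varrho$. After a translation, $\hat p$ is a polynomial of degree at most $\varrho$ in each $\e^{-\ii\theta_i}$. We recover $\hat p(0)=1$ by Lagrange interpolation from the nodes $\theta^0+\eta(t+m)/(\varrho+1)$, where $m\in\{0,\dots,\varrho\}^d$ and $t\in[0,1)^d$ is fixed. In each variable the interpolation coefficients are bounded by
\[
\frac{(4(\varrho+1)/\eta)^\varrho}{m_i!\,(\varrho-m_i)!}\le C^\varrho .
\]
Averaging over $t$ gives $1\le C^\varrho\int\chi|\hat p|\,\dd\theta$. Hence $\int\chi|\hat p|^2\dd\theta\ge\e^{-C_2\varrho}$, with $C_2$ independent of $M$ and $\varrho$.

Now let $f=\sum_j\xi_jp_j$, so that $\|f\|_2\le\|\xi\|_2$. Splitting the sum as in \eqref{eq:riesz} and using \eqref{eq:tail}, we obtain
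\[
\|Tf\|_2^2\ge c\int\chi|\hat f|^2\dd\theta\ge c\bigl(\e^{-C_2\varrho}-(C_1/M)^\varrho\bigr)\|\xi\|_2^2 .
\]
For $M\ge2C_1\e^{C_2}$ all eigenvalues of the Gram matrix are therefore at least $\e^{-C\varrho}$.
\end{proof}

From now on $M$ is fixed so that Lemma~\ref{lem:costA} holds, and Lemma~\ref{lem:costB} too if Assumption~\ref{ass:B} is made.

\section{Exponential decay of fractional moments}\label{sec:fm}

In this section Assumption~\ref{ass:B} holds. We first treat one small exponent. Theorem~\ref{thm:fm} is deduced at the end of the section.

\begin{proposition}\label{prop:small}
There is $s_0\in(0,\alpha)$ such that for all sufficiently large $\lambda$, all $\Gamma\subset\ZZ^d$, $z\in\CC\setminus\RR$ and $x,y\in\Gamma$,
\[
\EE\bigl\{|G_\Gamma(z;x,y)|^{s_0}\bigr\}\le3\gamma^{s_0|x-y|/2}.
\]
\end{proposition}

By strong resolvent convergence and Fatou's lemma it suffices to consider finite $\Gamma$. The next three lemmata are deterministic. Fix $\omega$, put $E=\re z$, and let $\psi=G_\Gamma(z;\cdot,y)$, extended by zero to $\ZZ^d$.

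Let $\beta(v)$ be the largest integer $n$ with the parity of $|v-y|_1$ such that $|\psi(v)|\le\gamma^n$, and let $\beta(v)=\infty$ if $\psi(v)=0$. We define the \emph{height function}
\[
\tau(v)=\min\Bigl\{|v-y|_1,\ \min_w\bigl(\beta(w)+|v-w|_1\bigr)\Bigr\}.
\]
It is $1$-Lipschitz for $|\cdot|_1$ and has the parity of $|v-y|_1$. So it changes by exactly one along every edge. Moreover $|\psi|\le\gamma^\tau$ and $\tau(y)\le0$. The sets $\{\tau\le n\}$ are finite unions of $\ell^1$-balls, and they are connected for large $n$.

A \emph{well} is a connected component $A$ of a set $\{\tau\le n\}$, $n\in\ZZ$, such that $y\notin A$ or $n<0$. We have $\tau=n$ on the interior boundary of $A$ and $\tau=n+1$ on its exterior boundary. The \emph{depth} of $A$ is $n-\min_A\tau$. There are only finitely many wells. Two intersecting wells are nested, and if they are distinct the larger one is strictly deeper. Hence \emph{distinct wells of equal depth are disjoint}. A well of depth zero is a single site.

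\begin{lemma}\label{lem:well}
Let $A$ be a well of depth $r$ and let $A\cap\Gamma\subset D\subset\Gamma$. Then $D\ne\emptyset$ and $\dist(E,\sigma(H_D))\le(2d+1)|D|\gamma^{r-2}$.
\end{lemma}

\begin{proof}
Let $n=\max_A\tau$ and let $v$ minimize $\tau$ on $A$. No neighbour of $v$ is lower than $v$. By the definition of $\tau$, either $\tau(v)=\beta(v)$, or $v=y$ and $\tau(y)=0$. The second case is impossible in a well. So $|\psi(v)|>\gamma^{n-r+2}$, and in particular $v\in D$.

Consider $(H_D-z)(\one_A\psi)$. Its value at a site is a sum of at most $2d$ terms $\pm\psi(w)$, with $w$ on the interior or exterior boundary of $A$, and of the term $\one_A\delta_y$. Each term is bounded by $\gamma^n$, since $y\in A$ implies $n<0$. Thus this vector has norm at most $(2d+1)|D|^{1/2}\gamma^n$, while $\|\one_A\psi\|_2>\gamma^{n-r+2}$. As $H_D$ is self-adjoint, the claim follows.
\end{proof}

For a tree $\cT$ in the nearest-neighbour graph, $|\cT|$ denotes its number of edges and $W(\cT)$ the number of wells which meet it.

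\begin{lemma}\label{lem:tree}
Let $j\ge0$ and $|\psi(x)|>\gamma^{|x-y|/2-2j}$. Then there is a finite tree $\cT$ containing $y$ with the following properties.
\begin{enumerate}[(i)]
\item $W(\cT)>|\cT|/4+j$.
\item If a well of depth $r$ meets $\cT$, then all its sites are within distance $2r$ of $\cT$, and its lowest sites lie on $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose spanning forests of the sets $\{\tau\le n\}$ successively, each extending the previous one. Their union is a spanning tree $\cS$ of $\ZZ^d$ in which every component of every set $\{\tau\le n\}$ is connected. Orient $\cS$ away from $y$. Call an edge \emph{descending} if $\tau$ decreases along it.

Let $\cT$ be a finite subtree of $\cS$ containing $y$. Exactly $-\tau(y)$ wells contain $y$. Any other well has a unique site closest to $y$ in $\cS$. The edge entering this site is descending, and it belongs to $\cT$ if the well meets $\cT$. Conversely, a descending edge ending at $v$ arises in this way from exactly one well, the component of $v$ in $\{\tau\le\tau(v)\}$. Therefore
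\begin{equation}\label{eq:W}
W(\cT)=-\tau(y)+\#\{\text{descending edges of }\cT\}.
\end{equation}

The path in $\cS$ from $y$ to $x$ has $\ell\ge|x-y|$ edges, and $(\ell+\tau(y)-\tau(x))/2$ of them are descending. Our hypothesis gives $\tau(x)<|x-y|/2-2j$. For this path we thus have $W-\ell/4\ge\ell/4-\tau(x)/2>j$. Now let $\cT$ maximize $W(\cT)-|\cT|/4$ among the finite subtrees of $\cS$ containing $y$. A maximizer exists because $W$ is bounded, and it satisfies (i).

Let $A$ be a well of depth $r$ meeting $\cT$, and let $v\in A\setminus\cT$. There is a path of $\cS$ inside $A$ from some $v_0\in\cT$ to $v$ which meets $\cT$ only in $v_0$. Let $\ell\ge1$ be its length. By \eqref{eq:W}, adding it to $\cT$ increases $W$ by $(\ell+\tau(v_0)-\tau(v))/2$. By maximality this is at most $\ell/4$. So $\ell\le2(\tau(v)-\tau(v_0))\le2r$. In particular $\tau(v)>\tau(v_0)$, and (ii) follows.
\end{proof}

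The wells themselves can have too many shapes for a union bound. We therefore keep only a geometric sequence of depths and replace the wells by unions of cubes. Put
\[
h_0=\gamma,\qquad r_l=8dMJ^l,\qquad h_l=\gamma^{r_l/2}\qquad(l\ge1).
\]

\begin{lemma}\label{lem:fam}
In the situation of Lemma~\ref{lem:tree} let $W=W(\cT)$. There are families $\cD_l$, $l\ge0$, each consisting of $n_l$ non-empty subsets of $\Gamma$, such that:
\begin{enumerate}[(a)]
\item Every $D\in\cD_l$ is $(E,h_l)$-resonant.
\item The members of $\cD_l$ have mutual distances at least $M$.
\item $\cD_0$ consists of at most $W$ single sites. For $l\ge1$ we have $n_l\le W/r_l$ and $\sum_{D\in\cD_l}|D|\le CWr_l^{d-1}$.
\item $n_0+\frac14\sum_{l\ge1}r_ln_l\ge W/(r_1M^d)$.
\item The sequence $(\cD_l)_l$ belongs to a collection of at most $C^W$ sequences which depends only on $W$, $y$ and $\Gamma$.
\end{enumerate}
\end{lemma}

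\begin{proof}
Let $N(r)$ be the number of wells of depth $r$ meeting $\cT$. By Lemma~\ref{lem:tree}(ii), each well of depth $r+1$ meeting $\cT$ contains a well of depth $r$ meeting $\cT$. Wells of equal depth are disjoint, so $N$ is non-increasing. As $W=\sum_rN(r)$, we obtain
\begin{equation}\label{eq:N}
N(r)\le\frac W{r+1},\qquad W\le r_1N(0)+J\sum_{l\ge1}r_lN(r_l).
\end{equation}

Among the $N(0)$ wells of depth zero on $\cT$, at least $N(0)/M^d$ lie in one residue class modulo $M\ZZ^d$. These form $\cD_0$.

Let $l\ge1$, and partition $\ZZ^d$ into a fixed grid of cubes of side $r_l/(8d)$. Each well $A$ of depth $r_l$ meeting $\cT$ contains a well $A'$ of depth $r_l/2$ meeting $\cT$. Let $\hat A$ be the union of the grid cubes which meet $A'$. We let $\cD_l$ consist of the sets $\hat A\cap\Gamma$, so that $n_l=N(r_l)$.

Property (a) follows from Lemma~\ref{lem:well} and \eqref{eq:gamma}. Property (d) and the bounds on $n_l$ in (c) follow from \eqref{eq:N}, since $4J\le r_1$.

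Since $\tau$ is $1$-Lipschitz, $A$ contains the $\ell^1$-neighbourhood of $A'$ of radius $r_l/2$. The sets $A'$ thus have mutual $\ell^1$-distances greater than $r_l$. So the sets $\hat A$ have mutual distances greater than $3r_l/(4d)\ge6M$. This proves (b). It also shows that the $\hat A$ are the connected components of their union.

If $r_l>W$ then $\cD_l$ is empty, so let $r_l\le W$. By Lemma~\ref{lem:tree}(ii) each $\hat A$ lies within distance $2r_l$ of $\cT$. The tree is traversed by a walk of $2|\cT|<8W$ steps. Hence at most $CW/r_l$ grid cubes lie within this distance of $\cT$. This gives the volume bound in (c).

The walk also shows that there are at most $C^W$ possibilities for $\cT$. Given $\cT$, there are at most $2^{4W}$ possibilities for $\cD_0$ and at most $2^{CW/r_l}$ for $\cD_l$. As $\sum_l1/r_l<\infty$, we obtain (e).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
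Fix an integer $W\ge1$ and a non-random sequence $(\cD_l)_l$ satisfying (b), (c) and (d). By Proposition~\ref{prop:nested} and Lemma~\ref{lem:costB}, the probability of (a) is at most
\[
\exp\Bigl(C\sum_l\sum_{D\in\cD_l}|D|^{1/q}\Bigr)\prod_l(h_l^\alpha/h_{l-1})^{n_l}.
\]
For $l\ge1$, H\"older's inequality and (c) give
\[
\sum_{D\in\cD_l}|D|^{1/q}\le(W/r_l)^{1-1/q}(CWr_l^{d-1})^{1/q}\le CWr_l^{-1+d/q}.
\]
This is summable in $l$ because $q>d$. So the exponential factor is at most $C^W$. Next, $h_0^\alpha/h_{-1}=\gamma^\alpha$, and for $l\ge1$
\[
h_l^\alpha/h_{l-1}\le\gamma^{\alpha r_l/2-r_l/(2J)}\le\gamma^{\alpha r_l/4}.
\]
By (d) the product is at most $\gamma^{8s_0W}$, where $s_0=\alpha/(8r_1M^d)$.

Put $t_0=\gamma^{|x-y|/2}$. Lemmata~\ref{lem:tree} and~\ref{lem:fam} and a union bound show that for large $\lambda$ and all $j\ge0$
\[
\PP\bigl\{|G_\Gamma(z;x,y)|>t_0\gamma^{-2j}\bigr\}\le\sum_{W>j}(C\gamma^{8s_0})^W\le2\gamma^{4s_0j}.
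\]
In other words, $\PP\{|G_\Gamma(z;x,y)|>t\}\le2(t_0/t)^{2s_0}$ for $t\ge t_0$. Integration against $s_0t^{s_0-1}\dd t$ gives the bound $3t_0^{s_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fm}]
Let $t\ge3$, $L=\lceil8s_0^{-1}\log t\rceil$ and $B=\Gamma\cap\Lambda_L(x)$. The resolvent identity gives
\[
G_\Gamma(z;x,y)=G_B(z;x,y)+\sum_{\substack{v\in B,\ v'\in\Gamma\setminus B\\|v-v'|_1=1}}G_B(z;x,v)\,G_\Gamma(z;v',y),
\]
where the first term is zero if $y\notin B$. In the sum we have $|v-x|=L$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:small}, the moment of order $s_0/2$ of the sum is at most $CL^{d-1}\gamma^{s_0L/4}\le C/t$. So the sum exceeds one in modulus with probability at most $C/t$.

If the first term exceeds $t-1$ in modulus, then $B$ is $(\re z,1/\lfloor t-1\rfloor)$-resonant. Proposition~\ref{prop:nested} for a single set and Lemma~\ref{lem:costB} now yield
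\[
\PP\{|G_\Gamma(z;x,y)|>t\}\le C/t+\exp\bigl(C(\log t)^{d/q}\bigr)t^{-\alpha}.
\]
Since $d/q<1$, every moment of order less than $\alpha$ is bounded uniformly in $\lambda$, $\Gamma$, $z$, $x$ and $y$. For $s\in(s_0,\alpha)$ we use H\"older's inequality to interpolate between the orders $s_0$ and $(s+\alpha)/2$. For $s\le s_0$ we use Jensen's inequality. The theorem follows from Proposition~\ref{prop:small} and \eqref{eq:gamma}.
\end{proof}

\section{Exponential and dynamical localization at strong disorder}\label{sec:loc}

Both remaining theorems are reduced to a statement about two cubes. This reduction is standard, cf.\ \cite{GK,ESS}.

\begin{lemma}\label{lem:corr}
Let $x,y\in\ZZ^d$, $L\in\NN$ and $\varepsilon>0$. Suppose that the following holds outside an event of probability $P$. Whenever $E\in\Sigma$ and $H\psi=E\psi$ on $\Lambda_L(x)\cup\Lambda_L(y)$, one has $|\psi(v)|\le\varepsilon\sum_{w\in\Lambda_{L+1}(v)}|\psi(w)|$ for $v=x$ or for $v=y$. Then
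\[
\EE\Bigl\{\sup_t|\langle\delta_x,\e^{-\ii tH}\delta_y\rangle|\Bigr\}\le P+2\varepsilon(2L+3)^d .
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be a large cube and $(\psi_i)$ an orthonormal eigenbasis of $H_\Lambda$. Then $\sum_i|\psi_i(v)\psi_i(w)|\le1$ for all $v,w$. Outside the exceptional event we obtain
\[
|\langle\delta_x,\e^{-\ii tH_\Lambda}\delta_y\rangle|\le\sum_i|\psi_i(x)\psi_i(y)|\le2\varepsilon(2L+3)^d .
\]
Now let $\Lambda\uparrow\ZZ^d$. On the exceptional event use the bound one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
We pass from one energy to all energies as in \cite[Proposition 5.1]{ETV}, with Lemma~\ref{lem:two} in place of independence. We may assume $L=\lfloor|x-y|/3\rfloor\ge M$. Put $\varepsilon=\gamma^{s_0L/10}$. For $v\in\{x,y\}$ let $\sigma_v=\sigma(H_{\Lambda_L(v)})$ and
\[
f_v(E)=\max_{|w-v|=L}|G_{\Lambda_L(v)}(E;v,w)| .
\]
Let $\Sigma'=\Sigma+[-1,1]$. By Proposition~\ref{prop:small} and Fatou's lemma,
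\[
\EE\Bigl\{\int_{\Sigma'}f_v(E)^{s_0}\dd E\Bigr\}\le C\lambda L^{d-1}\varepsilon^5 .
\]
Suppose that some $E\in\Sigma$ satisfies $\dist(E,\sigma_v)\ge\varepsilon$ and $f_v(E)>\varepsilon$. By the first resolvent identity, $f_v(E')>\varepsilon/2$ for $|E'-E|\le\varepsilon^3/4$. The integral is then at least $\varepsilon^4/4$. So such an $E$ exists with probability at most $C\lambda L^{d-1}\varepsilon$.

By Lemmata~\ref{lem:two} and~\ref{lem:costB}, the event $\dist(\sigma_x,\sigma_y)\le2\varepsilon$ has probability at most $\exp(CL^{d/q})\varepsilon^\alpha$. Outside these events, for every $E\in\Sigma$ there is $v\in\{x,y\}$ with $E\notin\sigma_v$ and $f_v(E)\le\varepsilon$. A solution on $\Lambda_L(v)$ is obtained by applying the Green function to its boundary values, so the hypothesis of Lemma~\ref{lem:corr} holds. The resulting bound is at most $C_\lambda\varepsilon^{\alpha/2}$, which is the first claim.

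For the second claim let $\delta>0$. Theorem~\ref{thm:fm} and $|G_{\ZZ^d}(E+\ii\delta;0,0)|\le1/\delta$ give
\[
\EE\{\langle\delta_0,\one_{[E-\delta,E+\delta]}(H)\delta_0\rangle\}\le2\delta\,\EE\{|G_{\ZZ^d}(E+\ii\delta;0,0)|\}\le2C_s\delta^s .\qedhere
\]
\end{proof}

We now drop Assumption~\ref{ass:B}. The cost of a set may then be linear in its diameter, which is too large for the summation in Section~\ref{sec:fm}. Instead we use a deterministic induction on scales in the manner of \cite{FS,DK}. Independence of distant cubes is not available. We therefore unfold the whole induction and apply Proposition~\ref{prop:nested} once, to all resonances that it produces.

Put $a=M+2$, $b=J(3aJ+2)$, $L_0=m_0=1$ and
\[
L_k=4bk^2L_{k-1},\qquad m_k=m_{k-1}-\frac1{4k^2}\qquad(k\ge1).
\]
Then $1/2<m_k\le1$. A site $v$ is \emph{$k$-good} at the energy $E$ if
\[
|\psi(v)|\le\gamma^{m_kL_k}\max_{\Lambda_{L_k}(v)}|\psi|
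\]
for every $\psi$ with $H\psi=E\psi$ on $\Lambda_{L_k-1}(v)$. Otherwise it is \emph{$k$-bad}.

\begin{proposition}\label{prop:msa}
Let $\lambda$ be sufficiently large, $k\ge0$ and $|x-y|>aL_k$. Outside an event of probability at most $\exp(-J^k)$, there is no $E\in\Sigma$ at which both $x$ and $y$ are $k$-bad.
\end{proposition}

For the proof we redefine the precisions. Let $h_l=\gamma^{g_l}$, where $g_0=1$, $g_1=J$ and $g_l=L_{l-1}/2$ for $l\ge2$. These exponents are integers with $g_l\ge Jg_{l-1}$, so that $g_l\ge J^l$. By \eqref{eq:gamma},
\begin{equation}\label{eq:hl}
\lambda h_0\ge4d/\gamma,\qquad\lambda h_l\ge8d\,\gamma^{L_{l-1}/2}\quad(l\ge1).
\end{equation}
The only set of \emph{type $0$ at $v$} is $\{v\}$. For $l\ge1$, a set of \emph{type $l$ at $v$} is a subset of $\Lambda_{L_l}(v)$ which is a connected component of a union of fewer than $J$ cubes $\Lambda_{aL_{l-1}}(w)$, $w\in\Lambda_{L_l}(v)$. Any component of such a union has diameter at most $3aJL_{l-1}$.

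\begin{lemma}\label{lem:step}
If $v$ is $l$-bad at $E$, then one of the following holds.
\begin{enumerate}[(i)]
\item Some set of type $l$ at $v$ is $(E,h_l/2)$-resonant.
\item $l\ge1$, and $\Lambda_{L_l-L_{l-1}}(v)$ contains $J$ sites which are $(l-1)$-bad and have mutual distances greater than $aL_{l-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that both fail. If $l=0$, then $|\lambda V_\omega(v)-E|>2d/\gamma$ by \eqref{eq:hl}. The eigenvalue equation at $v$ shows that $v$ is $0$-good.

Let $l\ge1$, $L=L_{l-1}$ and $L'=L_l$. A maximal family as in (ii) has fewer than $J$ members. So the $(l-1)$-bad sites of $\Lambda_{L'-L}(v)$ are covered by a union $B$ of fewer than $J$ cubes of radius $aL$ with centres in $\Lambda_{L'-L}(v)$. Let $H\psi=E\psi$ on $\Lambda_{L'-1}(v)$, and put $f(t)=\max_{\Lambda_t(v)}|\psi|$.

Consider $t\in\{0,L,\dots,L'-L\}$. Call $t$ \emph{exceptional} if $\Lambda_t(v)$ meets a component of $B$ without containing its $(L+1)$-neighbourhood. Each component accounts for at most $3aJ+2$ such values, so at most $b$ values are exceptional. We claim that for all other $t$
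\begin{equation}\label{eq:f}
f(t)\le\gamma^{m_{l-1}L}f(t+L).
\end{equation}
This is clear if the maximum $f(t)$ is attained at an $(l-1)$-good site. Otherwise it is attained in a component $D$ of $B$ whose $(L+1)$-neighbourhood lies in $\Lambda_t(v)$. The sites on the exterior boundary of $D$ are $(l-1)$-good, so $|\psi|\le\gamma^{L/2}f(t)$ there. Since (i) fails, \eqref{eq:hl} gives $\dist(E,\sigma(H_D))>4d|D|\gamma^{L/2}$. Solving the equation in $D$ we find $\max_D|\psi|\le f(t)/2$. Hence $f(t)=0$, and \eqref{eq:f} holds.

For exceptional $t$ we use $f(t)\le f(t+L)$. Altogether
\[
|\psi(v)|\le\gamma^{m_{l-1}(L'-bL)}f(L')\le\gamma^{m_lL'}f(L'),
\]
so $v$ is $l$-good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:msa}]
Suppose that $x$ and $y$ are $k$-bad at some $E\in\Sigma$. Repeated use of Lemma~\ref{lem:step} produces a forest with the two roots $x,y$ at level $k$. A node $v$ at level $l$ either has $J$ children at level $l-1$ as in (ii), or it is a leaf carrying an $(E,h_l/2)$-resonant set of type $l$ at $v$. Let $\cD_l$ be the family of the $n_l$ sets at level $l$. Then
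\[
\sum_ln_lJ^l=2J^k .
\]
There are at most $2J^{k-l}$ nodes at level $l$, each with at most $(3L_l)^C$ options. Since $\sum_lJ^{-l}\log(3L_l)<\infty$, there are at most $\exp(CJ^k)$ possible forests, including their sets. Fix one of them.

The cube $\Lambda_{L_{l-1}}$ around a child lies in the cube $\Lambda_{L_l}$ around its parent. Therefore the members of $\cD_l$ have mutual distances at least $(a-2)L_l=ML_l$. Their diameters are at most $\varrho_l$, where $\varrho_0=1$ and $\varrho_l=3aJL_{l-1}$. As $\varrho_l\le L_l$ and $\varrho_l\le Cg_l$, Lemma~\ref{lem:costA} gives $\kappa(\cD_l)\le Cg_ln_l$. Also $|D|\le\e^{Cg_l}$ for $D\in\cD_l$. We now bound the probability that all these sets are resonant at a common energy in $\Sigma$.

If $n_k=2$, the spectra of the two sets $D_1,D_2$ have distance at most $\lambda(|D_1|+|D_2|)h_k/2$. By Lemma~\ref{lem:two} the probability is at most $\e^{Cg_k}\gamma^{\alpha g_k}\le\gamma^{\alpha J^k/2}$.

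Otherwise $\sum_{l<k}n_lJ^l\ge J^k$. The levels with $n_l<4/\alpha$ contribute at most $4J^k/(\alpha(J-1))\le J^k/2$ to this sum. So there is a largest $l^*<k$ with $n_{l^*}\ge4/\alpha$, and
\[
S:=\sum_{l\le l^*}g_ln_l\ge J^k/2,\qquad g_{l^*}\le\alpha S/4 .
\]
Choose $C/h_{l^*}$ energies such that every point of $\Sigma$ is within $\lambda h_{l^*}/2$ of one of them. At one of these energies $E'$, every $D\in\cD_l$ with $l\le l^*$ is $(E',h_l)$-resonant. We have $h_l^\alpha/h_{l-1}\le\gamma^{3\alpha g_l/4}$. By Proposition~\ref{prop:nested}, for large $\lambda$ the probability is at most
\[
C\gamma^{-g_{l^*}}\e^{CS}\gamma^{3\alpha S/4}\le\gamma^{\alpha S/4}\le\gamma^{\alpha J^k/8}.
\]
Summing over the forests we obtain $\exp(CJ^k)\gamma^{\alpha J^k/8}$, which is at most $\exp(-J^k)$ for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $aL_k<|x-y|\le aL_{k+1}$. By Proposition~\ref{prop:msa} and Lemma~\ref{lem:corr},
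\[
\EE\Bigl\{\sup_t|\langle\delta_x,\e^{-\ii tH}\delta_y\rangle|\Bigr\}\le\exp(-J^k)+2(2L_k+3)^d\gamma^{L_k/2}.
\]
Since $\log L_k=O(k\log k)$ and $L_{k+1}=O(k^2L_k)$, the right side is $O(L_{k+1}^{-N})$ for every $N$. This is the dynamical bound. It implies that almost surely $\sum_x\sup_t|\langle\delta_x,\e^{-\ii tH}\delta_y\rangle|^2<\infty$ for all $y$. By the RAGE theorem \cite[Section 5.4]{CFKS}, a vector whose time evolution stays in a compact set lies in the pure point subspace. So $H$ has an orthonormal basis of eigenfunctions.

For their decay we follow \cite{DK}. By Proposition~\ref{prop:msa} and the Borel--Cantelli lemma, almost surely the following holds for every $x$ and all large $k$: at any $E\in\Sigma$ at which $x$ is $k$-bad, all $v$ with $aL_k<|v-x|\le4aL_{k+1}$ are $k$-good.

Let $\psi$ be a normalized eigenfunction and $\psi(x)\ne0$. Then $x$ is $k$-bad at the corresponding eigenvalue for all large $k$. Given a distant site $y$, choose $k$ with $2aL_k<|y-x|\le2aL_{k+1}$. All sites within distance $|y-x|/2$ of $y$ are $k$-good. Starting from $y$, we can apply the defining inequality $\lfloor|y-x|/(2L_k)\rfloor\ge|y-x|/(4L_k)$ times. This gives $|\psi(y)|\le\gamma^{|y-x|/8}$.
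\end{proof}

\appendix
\section{A moment condition}

\begin{lemma}
Let $\nu$ be a multi-index of order $N\ge0$. If $\sum_x(1+|x|)^N|u(x)|<\infty$ and $\sum_xx^\nu u(x)\ne0$, then Assumption~\ref{ass:B} holds. In particular, it holds for every exponentially decaying $u\ne0$.
\end{lemma}

\begin{proof}
For $N=0$ use the continuity of $\hat u$. Let $N\ge1$. Then $\hat u$ is of class $C^N$, and some derivative of order $N$ is non-zero at the origin. Hence there are a unit vector $e$, a ball $U$ around $0$ and $f\in\{\re\hat u,\im\hat u\}$ with $|\partial_e^Nf|\ge c$ on $U$.

Suppose that on a line parallel to $e$ the set $\{\theta\in U:|f(\theta)|\le t\}$ has measure $m>0$. It then contains $N+1$ points with mutual distances at least $m/(N+1)$. The mean value theorem for the divided difference at these points gives $c\le Ct/m^N$. So $\{\theta\in U:|\hat u(\theta)|\le t\}$ has measure at most $Ct^{1/N}$, and $\log|\hat u|\in L^q(U)$ for every finite $q$.

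If $u\ne0$ decays exponentially, then $\hat u$ is real-analytic and not identically zero. Some derivative at the origin, that is, some moment of $u$, is therefore non-zero.
\end{proof}

\end{document}
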